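\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Not}{Notation}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenpolynomials of homogenized pencils]{Eigenpolynomials of homogenized exactly solvable pencils: a short proof of the root asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: 30C15, 31A35, 34E05}

\begin{abstract}
Let $T_\la=\sum_{i=0}^kQ_i(z)\la^{k-i}\frac{d^i}{dz^i}$, $\deg Q_i\le i$, be a pencil of general type. Borcea, B\o gvad and Shapiro proved that its eigenpolynomials form $k$ families with uniformly bounded roots. They also proved that, along subsequences, the normalized logarithmic derivatives converge almost everywhere to solutions of $\sum_{i=0}^kQ_i(z)w^i=0$, which give all $k$ branches of this curve near $\infty$. We give a short self-contained proof of these results. The roots are bounded by taking one logarithmic derivative at an extremal point, and the algebraic equation follows from an elementary inequality valid for all polynomials.
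\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to give an elementary proof of the main theorem of Borcea, B\o gvad and Shapiro \cite{BBS} on the polynomial eigenfunctions of homogenized spectral pencils.

\begin{Not}
Fix $k\ge1$ and polynomials $Q_i(z)=\sum_{m=0}^ia_{i,m}z^m$, $0\le i\le k$. They determine the \emph{homogenized spectral pencil}
\begin{equation}\label{eq:pencil}
T_\la=\sum_{i=0}^kQ_i(z)\la^{k-i}\frac{d^i}{dz^i},
\end{equation}
the plane curve $\Gamma$ with equation
\begin{equation}\label{eq:curve}
\sum_{i=0}^kQ_i(z)w^i=0,
\end{equation}
and the \emph{characteristic polynomial} $\chi(t)=\sum_{i=0}^ka_{i,i}t^{k-i}$. As in \cite{BBS}, the pencil is of \emph{general type} if $a_{0,0}a_{k,k}\ne0$ and the roots $\al_1,\dots,\al_k$ of $\chi$, listed with multiplicity, satisfy
\begin{equation}\label{eq:general}
\al_j/\al_l\notin\bR\qquad\text{for }j\ne l.
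\end{equation}
These roots are then distinct and non-zero.

The \emph{Cauchy transform} of a compactly supported probability measure $\mu$ is $C_\mu(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$. The \emph{root-counting measure} of a polynomial $p$ of degree $n$ gives mass $1/n$ to each root, counted with multiplicity. Its Cauchy transform is $p'/(np)$. ``Almost everywhere'' (a.e.) refers to the area measure $dA$.
\end{Not}

The following three statements contain Proposition 1, Theorem 1 and Theorem 2 of \cite{BBS}, respectively. In each of them $T_\la$ is of general type.

\begin{Prop}\label{pr:eigen}
There is $n_0\ge 1$ such that for every $n\ge n_0$ the equation $T_\la p=0$ has a polynomial solution of degree exactly $n$ for precisely $k$ values of $\la$. These values are non-zero and can be labeled $\la_{n,1},\dots,\la_{n,k}$ so that $\la_{n,j}/n\to\al_j$. For each $\la_{n,j}$ the monic solution $p_{n,j}$ of degree $n$ is unique.
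\end{Prop}

\begin{Theorem}\label{th:main}
There is $R>0$ such that every infinite set of integers $n\ge n_0$ has an infinite subset $\cN$ with the following properties for $j=1,\dots,k$.
\begin{itemize}
\item[(i)] The limit
$$\Psi_j(z)=\lim_{n\to\infty,\ n\in\cN}\frac{p_{n,j}'(z)}{\la_{n,j}\,p_{n,j}(z)}$$
exists a.e.\ in $\bC$, and $\al_j\Psi_j$ is the Cauchy transform of a probability measure supported in $|z|\le R$.
\item[(ii)] $\sum_{i=0}^kQ_i(z)\Psi_j^i(z)=0$ a.e.\ in $\bC$.
\item[(iii)] $\Psi_j$ is analytic in $|z|>R$ and at $\infty$, and $z\Psi_j(z)\to1/\al_j$ as $z\to\infty$. The functions $\Psi_1,\dots,\Psi_k$ are independent sections of $\Gamma$ near $\infty$: for large $|z|$ their values are pairwise distinct and are all the roots of \eqref{eq:curve}.
\item[(iv)] In $|z|>R$ the convergence in \textup{(i)} is locally uniform and holds along the whole sequence $n\ge n_0$.
\end{itemize}
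\end{Theorem}

The main step towards Theorem \ref{th:main} is to keep the roots away from $\infty$.

\begin{Theorem}\label{th:loc}
There is $R>0$ such that the roots of all $p_{n,j}$, $n\ge n_0$, $1\le j\le k$, lie in the disk $|z|\le R$.
\end{Theorem}

In \cite[\S\S3--4]{BBS} this is proved by solving a Riccati type equation in formal power series and majorizing the solution uniformly in $n$. Our argument runs as follows. We write $p_{n,j}$ as a sum of $k$ polynomials, each of which is nearly an eigenfunction of $\frac zn\frac d{dz}$ for large $z$. One of them dominates the others at $\infty$. At an outermost point where this domination fails, the modulus of the ratio of two of them is maximal along a circle. This forces some $\al_j/\al_l$, $l\neq j$, to be nearly real, against \eqref{eq:general}.

Proposition \ref{pr:eigen} is proved in \S\ref{sec:eigen}, Theorem \ref{th:loc} in \S\ref{sec:loc} and Theorem \ref{th:main} in \S\ref{sec:main}. Only textbook analysis is used. In \S\ref{sec:final} we discuss earlier work and weaken condition \eqref{eq:general}.

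\section{Eigenvalues and eigenpolynomials}\label{sec:eigen}

\begin{proof}[Proof of Proposition \ref{pr:eigen}]
One has $T_\la z^m=d(m,\la)z^m+(\text{terms of lower degree})$, where
$$d(m,\la)=\sum_{i=0}^ka_{i,i}\la^{k-i}\,m(m-1)\cdots(m-i+1).$$
So a solution of degree $n$ can exist only if $d(n,\la)=0$. The degree $k$ polynomials $n^{-k}d(n,nt)$ tend to $\chi(t)$ coefficientwise. Hence for large $n$ the equation $d(n,\la)=0$ has $k$ distinct non-zero roots $\la_{n,j}$, with $\la_{n,j}/n\to\al_j$.

Fix $j$ and put
\begin{equation}\label{eq:P}
\rho_l=\al_j/\al_l,\qquad P(t)=\prod_{l=1}^k(t-\rho_l)=\frac1{a_{k,k}}\sum_{i=0}^ka_{i,i}\al_j^{k-i}t^i.
\end{equation}
The $\rho_l$ are distinct, $\rho_j=1$, and the others are non-real. The degree $k$ polynomials $n^{-k}d(nt,\la_{n,j})$ tend to $a_{k,k}P(t)$. For large $n$ they therefore have $k-1$ non-real roots, and their only real root is $t=1$. Thus $d(m,\la_{n,j})\ne0$ for $0\le m<n$, so $T_{\la_{n,j}}$ is invertible on polynomials of degree less than $n$. Since $T_{\la_{n,j}}z^n$ is such a polynomial, there is exactly one $q$ of degree less than $n$ with $T_{\la_{n,j}}(z^n+q)=0$.
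\end{proof}

\section{Localization of the roots: proof of Theorem \ref{th:loc}}\label{sec:loc}

Fix $j$, keep the notation \eqref{eq:P}, and write $p=p_{n,j}$, $\la=\la_{n,j}$. Let
$$\Theta=\frac zn\frac d{dz},\qquad E_l(t)=\frac{P(t)}{(t-\rho_l)P'(\rho_l)},\qquad v_l=E_l(\Theta)p\quad(1\le l\le k).$$
The $E_l$ are the Lagrange interpolation polynomials for the nodes $\rho_1,\dots,\rho_k$. Hence $t^i=\sum_l\rho_l^iE_l(t)$ for $0\le i<k$, and so
\begin{equation}\label{eq:split}
\Theta^ip=\sum_{l=1}^k\rho_l^iv_l\quad(0\le i<k);\qquad\text{in particular, }\ p=v_1+\dots+v_k.
\end{equation}
Each $v_l$ is a polynomial of degree at most $n$. As $\Theta z^n=z^n$, its coefficient of $z^n$ is $E_l(1)=E_l(\rho_j)$. Therefore
\begin{equation}\label{eq:deg}
\deg v_j=n,\qquad\deg v_l<n\quad\text{for }l\ne j.
\end{equation}

\begin{Lemma}\label{lm:system}
For every $\eps>0$ there are $N$ and $R_0>0$ such that for $n\ge N$ and $|z|\ge R_0$ the numbers $v_1(z),\dots,v_k(z)$ are not all zero and
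\begin{equation}\label{eq:system}
|\Theta v_l(z)-\rho_lv_l(z)|\le\eps\max_m|v_m(z)|,\qquad 1\le l\le k.
\end{equation}
\end{Lemma}

\begin{proof}
By the identity
\begin{equation}\label{eq:euler}
\frac{z^i}{n^i}\frac{d^i}{dz^i}=\Theta\Big(\Theta-\frac1n\Big)\cdots\Big(\Theta-\frac{i-1}n\Big),
\end{equation}
the equation $n^{-k}T_\la p=0$ reads
$$\sum_{i=0}^k\frac{Q_i(z)}{z^i}\Big(\frac\la n\Big)^{k-i}\Theta\Big(\Theta-\frac1n\Big)\cdots\Big(\Theta-\frac{i-1}n\Big)p=0.$$
Expand the left-hand side in powers of $\Theta$. The coefficient of $\Theta^ip$ is a fixed polynomial in $1/z$, $1/n$ and $\la/n$. It tends to $a_{i,i}\al_j^{k-i}$ as $\min(n,|z|)\to\infty$. Dividing by the coefficient $Q_k(z)/z^k$ of $\Theta^kp$ and using \eqref{eq:P}, we obtain
$$P(\Theta)p=\sum_{i=0}^{k-1}e_{i,n}(z)\,\Theta^ip,\qquad\text{where }e_{i,n}(z)\to0\text{ as }\min(n,|z|)\to\infty.$$
By definition $(\Theta-\rho_l)v_l=P(\Theta)p/P'(\rho_l)$. By \eqref{eq:split}, $|\Theta^ip|\le c\max_m|v_m|$ for $i<k$, with $c$ depending only on $\rho_1,\dots,\rho_k$. This gives \eqref{eq:system}.

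Take $R_0$ so large that also $Q_k(z)\ne0$ for $|z|\ge R_0$. If all $v_l$ vanished at such a point $z$, then $p(z)=\dots=p^{(k-1)}(z)=0$ by \eqref{eq:split} and \eqref{eq:euler}. Uniqueness of solutions of $T_\la p=0$ at the regular point $z$ would give $p\equiv0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Choose $\eps>0$ with $(k+1)\eps<|\im\rho_l|$ for all $l\ne j$, and take $N,R_0$ from Lemma \ref{lm:system}. It suffices to show that for $n\ge N$ all roots of $p$ lie in $|z|<R_0$, since this leaves only finitely many polynomials for each $j$. If $k=1$, then $p=v_1$ and the lemma already says so. Let $k\ge2$ and consider
$$X=\{z\in\bC:\ k|v_l(z)|\ge|v_j(z)|\text{ for some }l\ne j\}.$$
This set is compact by \eqref{eq:deg}. It contains the roots of $p$, because outside $X$ one has $|p|\ge|v_j|-\sum_{l\ne j}|v_l|>|v_j|/k$.

Let $z_0$ be a point of $X$ of largest modulus $r$, and suppose that $r\ge R_0$. By continuity, $k|v_m|\le|v_j|$ on $|z|\ge r$ for all $m\ne j$. Since $z_0\in X$, equality holds at $z_0$ for some index $l\ne j$. Thus
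$$k|v_l(z_0)|=|v_j(z_0)|=\max_m|v_m(z_0)|,$$
and this number is positive by Lemma \ref{lm:system}. Put
$$A=\frac{\Theta v_l}{v_l}(z_0),\qquad B=\frac{\Theta v_j}{v_j}(z_0).$$
Dividing \eqref{eq:system} by $|v_l(z_0)|$, and its counterpart for the index $j$ by $|v_j(z_0)|$, we get
\begin{equation}\label{eq:AB}
|A-\rho_l|\le k\eps,\qquad|B-1|\le\eps.
\end{equation}
On the other hand, as $w\to0$ in $\bC$,
\begin{equation}\label{eq:taylor}
\log\left|\frac{kv_l(z_0e^w)}{v_j(z_0e^w)}\right|=n\re\big((A-B)w\big)+O(|w|^2).
\end{equation}
For purely imaginary $w$ the point $z_0e^w$ lies on $|z|=r$, so the left-hand side is at most $0$. Hence $A-B$ is real. Now \eqref{eq:AB} gives $|\im\rho_l|\le(k+1)\eps$, contrary to the choice of $\eps$. So $r<R_0$.
\end{proof}

\section{Passing to the limit: proof of Theorem \ref{th:main}}\label{sec:main}

We need two facts that do not involve the differential equation. The first is standard (cf.\ \cite[\S5]{BBS}), and we include its proof.

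\begin{Lemma}\label{lm:cauchy}
If probability measures $\mu_n$ on the disk $|z|\le R$ converge weakly to $\mu$, then $C_{\mu_n}\to C_\mu$ in $L^1_{\rm loc}(\bC)$ and locally uniformly in $|z|>R$.
\end{Lemma}

\begin{proof}
For $\delta>0$ the kernel $K_\delta(z)=\bar z/\max(|z|,\delta)^2$ is continuous and bounded, so $K_\delta*\mu_n\to K_\delta*\mu$ pointwise and boundedly. Moreover $\int|z^{-1}-K_\delta|\,dA\le2\pi\delta$. By Fubini's theorem, $\int|C_\nu-K_\delta*\nu|\,dA\le2\pi\delta$ for every probability measure $\nu$. Hence $\limsup_n\int_D|C_{\mu_n}-C_\mu|\,dA\le4\pi\delta$ for every disk $D$ and every $\delta>0$. In $|z|>R$ the analytic functions $C_{\mu_n}$ converge pointwise to $C_\mu$ and are bounded by $1/(|z|-R)$, so Vitali's theorem applies.
\end{proof}

\begin{Lemma}\label{lm:powers}
Let $p$ be a polynomial of degree $n\ge1$ with roots $\zeta_1,\dots,\zeta_n$, and let $h(z)=\frac1n\sum_s|z-\zeta_s|^{-3/2}$. If $p(z)\ne0$, then for all $i\ge0$
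$$\left|\frac{p^{(i)}(z)}{n^ip(z)}-\Big(\frac{p'(z)}{np(z)}\Big)^i\right|\le\binom i2\,n^{-2/3}\,h(z)^{2i/3}.$$
\end{Lemma}

\begin{proof}
For $i\le1$ both sides vanish. Let $i\ge2$ and $x_s=1/(z-\zeta_s)$. Then $(p'/p)^i$ is the sum of the products $x_{s_1}\cdots x_{s_i}$ over all $i$-tuples of indices. By the Leibniz rule, $p^{(i)}/p$ is the same sum over the tuples with distinct entries. In every remaining tuple one of the $\binom i2$ pairs of entries is equal, so
$$\left|\frac{p^{(i)}}p-\Big(\frac{p'}p\Big)^i\right|\le\binom i2\Big(\sum_s|x_s|^2\Big)\Big(\sum_s|x_s|\Big)^{i-2}.$$
Now $\sum|x_s|^2\le(\sum|x_s|^{3/2})^{4/3}=(nh)^{4/3}$, and $\sum|x_s|\le nh^{2/3}$ by H\"older's inequality. Divide by $n^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $R$ from Theorem \ref{th:loc}.

(i) Probability measures on $|z|\le R$ form a weakly sequentially compact set. So any infinite set of degrees has an infinite subset $\cN$ along which, for each $j$, the root-counting measures of $p_{n,j}$ converge weakly to a probability measure $\mu_j$. By Lemma \ref{lm:cauchy} we may thin out $\cN$ so that $p_{n,j}'/(np_{n,j})\to C_{\mu_j}$ a.e.\ for each $j$. Since $\la_{n,j}/n\to\al_j\ne0$, this proves (i) with $\Psi_j=C_{\mu_j}/\al_j$.

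(ii) Fix $j$, and let $h_n$ be the function of Lemma \ref{lm:powers} for $p_{n,j}$. For every $M>0$,
$$\int_{|z|\le M}h_n\,dA\le\int_{|z|\le M+R}|z|^{-3/2}dA=4\pi\sqrt{M+R}.$$
By Fatou's lemma, $\liminf_{n\in\cN}h_n(z)<\infty$ for almost every $z$. Fix such a point $z$ that is not a root of any $p_{n,j}$ and at which the convergence in (i) holds. Along a subsequence of $\cN$, which may depend on $z$, the numbers $h_n(z)$ are bounded. Along it, Lemma \ref{lm:powers} gives
$$\frac{p_{n,j}^{(i)}(z)}{\la_{n,j}^i\,p_{n,j}(z)}\longrightarrow\Psi_j^i(z),\qquad0\le i\le k.$$
Multiply by $Q_i(z)$ and sum over $i$. The sums on the left vanish because $T_{\la_{n,j}}p_{n,j}=0$, and (ii) follows.

(iii) The formula $z\Psi_j(z)=\al_j^{-1}\int(1-\zeta/z)^{-1}d\mu_j(\zeta)$ shows that $\Psi_j$ is analytic in $|z|>R$ and at $\infty$, and that $z\Psi_j(z)\to1/\al_j$. By continuity, (ii) holds everywhere in $|z|>R$. The numbers $1/\al_j$ are distinct, so for large $|z|$ the values $\Psi_1(z),\dots,\Psi_k(z)$ are $k$ distinct roots of the degree $k$ equation \eqref{eq:curve}. Hence they are all its roots.

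(iv) Let $\widetilde\Psi_j$ be the limit obtained in the same way from any other infinite set of degrees. For large $|z|$ the value $\widetilde\Psi_j(z)$ is a root of \eqref{eq:curve}, so it equals some $\Psi_l(z)$. Since $z\widetilde\Psi_j(z)\to1/\al_j$, we must have $l=j$ for large $|z|$. Thus $\widetilde\Psi_j=\Psi_j$ in $|z|>R$ by the identity theorem. By Lemma \ref{lm:cauchy}, every subsequence of $p_{n,j}'/(\la_{n,j}p_{n,j})$ therefore has a further subsequence converging to $\Psi_j$ locally uniformly in $|z|>R$. This proves (iv).
\end{proof}

\section{Final remarks and problems}\label{sec:final}

Proposition \ref{pr:eigen} and Theorems \ref{th:main}--\ref{th:loc} are due to Borcea, B\o gvad and Shapiro \cite{BBS}, with one proof corrected in \cite{BBSc}. Our \S\ref{sec:eigen} is a compressed form of their triangularity argument. The plan of bounding the roots and then extracting a limit of root-counting measures goes back to Bergkvist and Rullg\aa rd \cite{BR}, who treated the ordinary spectral problem. For that problem Borrego-Morell \cite{BM} obtained full asymptotic expansions by the WKB method.

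We know of no earlier proof of Theorem \ref{th:loc} other than the one in \cite{BBS}. The later papers \cite{AB} and \cite{BS} both rely on it, and \cite{BS} omits it on account of its length. The two devices that we combine in \S\ref{sec:loc} are classical. Diagonalizing the limiting system and confining a solution to a cone is familiar from the theory of dichotomies \cite{Co}. Differentiating at a point of maximal modulus on a circle is the idea of Jack's lemma \cite{Ja}, which Miller and Mocanu \cite{MM} developed into a method for differential inequalities.

In \cite{BBS,BBSc}, as in \cite{BR,HS}, the algebraic equation is derived by comparing logarithmic potentials, so as to show that the derivatives of the eigenpolynomials share one limiting root distribution. Lemma \ref{lm:powers} makes this step unnecessary. Passing to the limit in area measure after a Riccati substitution is a known idea, see e.g.\ Rakhmanov \cite{Ra}, and the lemma is an explicit way of carrying it out.

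We close with two comments on the scope of the argument.

\medskip\noindent
{\bf 1. Pencils of nongeneral type.} The estimates in \cite[Proposition 5]{BBS} apply when $\al_j/\al_l\notin(-\infty,1]$ for $l\ne j$, and this condition is used in \cite{AB}. The reflection argument familiar from proofs of Bernstein's inequality lets us admit negative ratios as well.

\begin{Prop}
Suppose that $a_{0,0}a_{k,k}\ne0$, that $\chi$ has simple roots, and that for some $j$ one has $\al_j/\al_l\notin[0,1]$ for all $l\ne j$. Then the polynomials $p_{n,j}$ exist for large $n$, their roots are uniformly bounded, and parts \textup{(i)} and \textup{(ii)} of Theorem \ref{th:main} hold for this $j$.
\end{Prop}

\begin{proof}
In \S\ref{sec:eigen} we only needed $t=1$ to be the sole root of $d(nt,\la_{n,j})$ in $[0,1]$, and this remains true for large $n$. Lemma \ref{lm:system} is unchanged. In the proof of Theorem \ref{th:loc} choose $\eps$ with $(k+2)\eps<\operatorname{dist}(\rho_l,[0,1])$ for all $l\neq j$, and define $z_0,r,l,A,B$ as before. Again $A-B$ is real, and taking $w>0$ in \eqref{eq:taylor} gives $A-B\le0$.

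By Lemma \ref{lm:system}, $v_j$ has no roots in $|z|\ge r$, since it is the largest of the $v_m$ in modulus there. So the polynomial $g(z)=(z/r)^n\,\overline{v_j(r^2/\bar z)}$ has no roots in $|z|\le r$, and $|g|=|v_j|$ on $|z|=r$. By the maximum principle, $k|v_l|\le|g|$ in $|z|\le r$, with equality at $z_0$. Comparing radial derivatives at $z_0$ gives $\re A\ge\re(\Theta g/g)(z_0)=1-\re B$.

Together with \eqref{eq:AB}, these facts give $-\eps\le\re A\le1+\eps$ and $|\im A|\le\eps$. Hence $\operatorname{dist}(\rho_l,[0,1])\le(k+2)\eps$, a contradiction. The proofs of (i) and (ii) in \S\ref{sec:main} now apply verbatim.
\end{proof}

\noindent
{\bf 2. Convergence of the whole sequence.} Conjecture 1 of \cite{BBS} asserts that the limit in Theorem \ref{th:main}(i) exists almost everywhere without passing to a subsequence. As in \cite{BBS}, we obtain this only near $\infty$. The conjecture in the whole plane, and the description of the supports of the measures $\mu_j$, are not addressed here.

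\end{document}
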